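\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\newtheorem*{remas*}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Spaces of axes in manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22; 53C20, 54F15}
\keywords{no conjugate points, displacement function, closed geodesics,
flat strips, plane continua}

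\begin{document}

\begin{abstract}
For an analytic metric without conjugate points on a closed manifold,
the union of the axes of a deck transformation is locally rectifiably
path connected. Ivanov and Kapovitch left open whether this holds for
smooth metrics. We show that it does not. On any closed orientable
hyperbolic $3$-manifold, as the metric ranges over the smooth metrics
without conjugate points, the spaces of closed geodesics homotopic to a
given simple closed hyperbolic geodesic are exactly the nonseparating
plane continua. In particular the pseudo-arc occurs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed manifold with a $C^\infty$ Riemannian metric without
conjugate points. Let $X$ be its universal cover, and $\gamma\neq1$ a
deck transformation. Our subject is the topology of the set
$\Min(\gamma)$ where the displacement function
$d_\gamma(p)=d(p,\gamma p)$ is minimal. This set is the disjoint union
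of the axes of $\gamma$. Collapsing each axis to a point gives the
\emph{space of axes} $\Ax(\gamma)$. When $\gamma$ generates its own
centralizer, $\Ax(\gamma)$ is the space of closed geodesics of $M$ in
the free homotopy class of $\gamma$.

In nonpositive curvature $d_\gamma$ is convex, so $\Min(\gamma)$ is
convex, and any two axes bound a flat strip. These properties of the
axes persist for metrics without focal points \cite{OS}. For metrics
without conjugate points they are no longer guaranteed: Burns \cite{Bu}
showed that the flat strip theorem already fails for surfaces. On a
surface, however, $\Ax(\gamma)$ is still a point or an interval.

In higher dimensions, Croke and Schroeder \cite{CS} proved that
$\Min(\gamma)$ is connected. For analytic metrics it is moreover locally
rectifiably path connected, and this is the property on which they based
their theorems on abelian and solvable subgroups of $\pi_1(M)$. Ivanov
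and Kapovitch left open whether it holds for $C^\infty$ metrics
\cite[\S3]{IK}. They proved the virtual splitting of centralizers by an
argument of Sard type, which avoids the question.

We answer it in the negative, and we determine all the possibilities in
the following situation. A \emph{nonseparating plane continuum} is a
nonempty compact connected subset of $\RR^2$ with connected complement.

\begin{theo*}
Let $M$ be a closed orientable hyperbolic $3$-manifold, and let
$\gamma\in\pi_1(M)$ be represented by a simple closed geodesic.
\begin{enumerate}
\item For every $C^\infty$ metric without conjugate points on $M$, the
space $\Ax(\gamma)$ is homeomorphic to a nonseparating plane continuum.
\item Every nonseparating plane continuum is homeomorphic to
$\Ax(\gamma)$ for some $C^\infty$ metric without conjugate points
on $M$.
\end{enumerate}
\end{theo*}

For instance, a free homotopy class may contain uncountably many closed
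geodesics, no two of which are homotopic through closed geodesics. It
follows that in every dimension $n\geq3$ the set $\Min(\gamma)$ can fail
to be path connected and to be locally connected
(Corollary~\ref{c-wild}). We do not characterize the spaces of axes in
dimension $n\geq4$.

Point (1) follows quickly from the results of \cite{CS} and \cite{Es}.
The main point is (2). Any compact set $K\subset\RR^2$ is the minimum
set of a positive function $f$, and so gives a family of closed
geodesics for the warped product $|dx|^2+f^2dt^2$. The difficulty is to
avoid conjugate points, since $f$ cannot be convex unless $K$ is.

We first introduce (Section~\ref{s-steep}) a substitute for convexity,
which we call \emph{steepness}, and show that every nonseparating plane
continuum is the zero set of a steep function. We then prove
(Section~\ref{s-crit}) that warping by a steep function creates no
conjugate points. Finally (Section~\ref{s-axes}) we insert such a warped
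product in an arbitrarily thin tube around a closed geodesic.

Inserting some positive curvature into a negatively curved manifold
without creating conjugate points is an idea of Gulliver \cite{Gu}. Our
other tools are classical: Routh's elimination of a cyclic variable, the
Maupertuis--Jacobi metric, and Legendre's completion of the square in
the second variation. A closed $3$-manifold with a metric without
conjugate points and with no metric of nonpositive curvature has
recently been announced in \cite{OAI}; we make no use of that work.

\section{Notation and background}

All manifolds and metrics are of class $C^\infty$. A dot denotes the
derivative with respect to the parameter $s$ of a curve. For $x\in\RR^2$
we write $r=|x|$.

\subsection{Manifolds without conjugate points}

\subsubsection{The index form}\label{ss-index}
For a vector field $Y$ along a geodesic $\sigma$, put
\[
i(Y)=|\nabla_{\dot\sigma}Y|^2-\ps{R(Y,\dot\sigma)\dot\sigma}{Y}.
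\]
This function of $s$ is nonnegative wherever the sectional curvature is
nonpositive. By Jacobi's theorem, the index form takes negative values
on any geodesic segment that extends beyond a conjugate point. Hence a
complete manifold has no conjugate points as soon as
$\int i(Y)\,ds\geq0$ for every geodesic segment and every smooth field
$Y$ that is normal to it and vanishes at its ends.

\subsubsection{Displacement and axes}\label{ss-axes}
Let $M$ be closed and without conjugate points, and let $X$ and $\gamma$
be as in the introduction. Two points of $X$ are joined by a unique
geodesic, which depends continuously on them. An \emph{axis} of $\gamma$
is a unit speed geodesic that $\gamma$ translates forward along itself.
Let $Z(\gamma)$ be the centralizer of $\gamma$ in $\pi_1(M)$. We use the
following facts.
\begin{itemize}
\item[(A1)] The function $d_\gamma$ is smooth and attains a positive
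minimum $\ell(\gamma)$. The set $\Min(\gamma)$ is the union of the axes,
each axis is translated by $\ell(\gamma)$, and $d_\gamma$ has no
critical point outside $\Min(\gamma)$
(\cite[Lemma 2.1]{CS}, \cite[Lemma 2.1]{IK}).
\item[(A2)] The function induced by $d_\gamma$ on $X/Z(\gamma)$ is
proper, and $\Min(\gamma)$ is connected
(\cite[Lemmas 2.2 and 2.4]{CS}, \cite[Lemma 2.2]{IK}).
\item[(A3)] The Busemann function $b$ of an axis is of class $C^1$ with
$|\nabla b|=1$ \cite{Es}, and it decreases at unit speed along every
axis of $\gamma$ \cite[Lemma 2.4]{IK}.
\end{itemize}
For $p\in\Min(\gamma)$ we denote by $\sigma_p$ the axis with
$\sigma_p(0)=p$. It is the geodesic through $p$ and $\gamma p$, so it
depends continuously on $p$.

\subsection{Warped products}
See \cite{BO} for the connection and curvature of warped products.

\subsubsection{Rotationally symmetric metrics}\label{ss-rot}
The curvature operator of $dr^2+h(r)^2d\theta^2+f(r)^2dt^2$ is diagonal
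in the coordinate planes, whose sectional curvatures are
\begin{equation}\label{e-diag}
-h''/h,\qquad -f''/f,\qquad -h'f'/(hf).
\end{equation}
The curvature is therefore nonpositive when $h$ and $f$ are convex and
nondecreasing.

Such functions will be obtained by \emph{convex interpolation}. Suppose
that $u_0$ and $u_1$ are smooth convex functions, defined near $r_0$ and
$r_1>r_0$ respectively, and that
\begin{equation}\label{e-chord}
u_0'(r_0)<\frac{u_1(r_1)-u_0(r_0)}{r_1-r_0}<u_1'(r_1).
\end{equation}
Then some smooth convex function on $[r_0,r_1]$ equals $u_0$ near $r_0$
and $u_1$ near $r_1$. Indeed, its second derivative must be a
nonnegative function with prescribed germs at the ends, prescribed mass
and prescribed barycenter. Condition \eqref{e-chord} says that the mass
is positive and that the barycenter lies in $(r_0,r_1)$.

\subsubsection{The metric associated with a potential}
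Let $P\subset\RR^2$ be open and let $V:P\to[0,\frac12)$ be smooth. On
$P\times\RR$, or on its quotient by a translation in $t$, put
\[
g_V=|dx|^2+f^2dt^2,\qquad f=(1-2V)^{-1/2}.
\]
Thus $df=f^3dV$ and $\Hess f\geq f^3\Hess V$. Along a geodesic
$\sigma=(x,t)$ we write
\[
v=\dot x,\qquad F=\nabla V(x),\qquad H=\Hess V(x).
\]
The momentum $c=f^2\dot t$ is constant, and $\dot v=c^2F$.

\begin{lemm}\label{l-second}
Let $Y=(J,\tau)$ be a vector field along $\sigma$, written in the
coordinates $(x,t)$.
\begin{enumerate}
\item With $B=2cf^2\tau\ps FJ-f^4\ps Fv\tau^2$, we have
\[
i(Y)+\dot B\geq|\dot J|^2+c^2H(J,J).
\]
\item Suppose that $c=1$ and that $Y$ is normal to $\sigma$. At any
point where $H\geq k\,\Id$ with $k\geq0$, we have $i(Y)\geq k|J|^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider the variation $\sigma_u=\sigma+uY$, which is linear in the
coordinates, and let $E=\frac12|\dot\sigma_u|^2$. Its acceleration at
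$u=0$ is
\[
\nabla_{\partial_u}\partial_u\sigma_u
=\bigl(-\tau^2f\nabla f,\ 2\tau\,df(J)/f\bigr),
\]
and the scalar product of this vector with $\dot\sigma$ is $B$. The
pointwise second variation formula thus reads
$\partial_u^2E|_{u=0}=i(Y)+\dot B$. On the other hand, keeping the
constant $c$ fixed, we have along every $\sigma_u$
\[
E=\tfrac12|\dot x|^2+c^2V(x)+c\,\dot t-\tfrac12c^2
+\tfrac12\bigl(f\dot t-c/f\bigr)^2 .
\]
The term $c\,\dot t$ is affine in $u$. The last term is nonnegative and
vanishes at $u=0$. Differentiating twice gives (1).

For (2), put $\xi=\tau v-\dot tJ$. Since the base is flat,
\[
-\ps{R(Y,\dot\sigma)\dot\sigma}{Y}=f\Hess f(\xi,\xi)\geq kf^4|\xi|^2 .
\]
Here $\dot t=f^{-2}$, and normality means $\tau=-\ps vJ$. So
$\xi=-f^{-2}J-\ps vJv$, and $|\xi|\geq f^{-2}|J|$.
\end{proof}

\section{Steep functions in the plane}\label{s-steep}

This section defines the potentials that we shall use, and shows that
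their zero sets can be prescribed.

\subsection{A substitute for convexity}

\begin{defi}
A smooth function $V\geq0$ on an open subset of $\RR^2$ is \emph{steep}
if, on the set $\{V>0\}$,
\[
\Hess\log V\geq-\tfrac1{100}\,|\nabla\log V|^2\,\Id .
\]
\end{defi}

\begin{remas*}
Steepness is preserved by similarities of the plane and by
multiplication by positive constants. With $F=\nabla V$ and
$H=\Hess V$, it gives
\begin{equation}\label{e-steep}
V\,H(J,J)\geq\ps FJ^2-\tfrac1{100}|F|^2|J|^2,
\qquad
V\Delta V\geq\bigl(1-\tfrac1{50}\bigr)|F|^2 .
\end{equation}
The sublevel sets of a steep function need not be convex. Their
boundaries may curve either way, provided that the radius of curvature
is large compared with the length $V/|\nabla V|$.
\end{remas*}

\subsection{Prescribing the zero set}

\begin{lemm}\label{l-rho}
Let $K$ be a nonseparating plane continuum. After applying a similarity,
we may assume that $K\subset\{r<1\}$ and that there is a smooth proper
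map $\rho:\RR^2\setminus K\to(0,\infty)$, without critical points, which
tends to $0$ at $K$ and equals $r$ for $r\geq1$.
\end{lemm}

\begin{proof}
If $K$ is a point, move it to the origin and take $\rho=r$. Otherwise
the Riemann mapping theorem gives a conformal map $\Phi$ from the
complement of $K$ in the Riemann sphere onto $\{|z|>1\}\cup\{\infty\}$,
fixing $\infty$. The function $G=|\Phi|-1$ is a proper map from
$\RR^2\setminus K$ to $(0,\infty)$. It has no critical point and tends
to $0$ at $K$.

As $\Phi$ has a simple pole at infinity, there are constants $r_0$ and
$C$ such that $K\subset\{r<r_0\}$, and $\partial_rG>0$ and $G\leq Cr$
for $r\geq r_0$. Let $\beta(r)$ be smooth and nondecreasing, equal to
$0$ for $r\leq r_0$ and to $1$ for $r\geq2r_0$. Then
$\rho=(1-\beta)G/C+\beta r$ satisfies $\partial_r\rho>0$ for
$r\geq r_0$. It remains to divide both $x$ and $\rho$ by $2r_0$.
\end{proof}

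\begin{prop}\label{p-steep}
Let $K$ be as in Lemma~\ref{l-rho}. There is a steep function $V$ on
$\RR^2$ whose zero set is $K$. Moreover $V$ can be chosen so that, for
$r\geq1$, it depends only on $r$ and satisfies
\begin{equation}\label{e-radial}
V'\geq 12\,V/r>0,\qquad V''\geq V'/r .
\end{equation}
\end{prop}

\begin{proof}
Let $(\beta_k)_{k\geq1}$ be a locally finite smooth partition of unity
on $(0,\infty)$, with compact supports. Choose $\eta_k>0$ so small that
$\eta_k\|\beta_k\|_{C^k}\leq2^{-k}/200$ and that, on the compact set
$\rho^{-1}(\operatorname{supp}\beta_k)$,
\[
\eta_k\|\Hess\rho\|\leq|\nabla\rho|^2/200,\qquad
\eta_k\|D^j\rho\|\leq1\quad(1\leq j\leq k).
\]
The function $\delta=\sum\eta_k\beta_k$ is smooth and positive, and it
has the following properties.
\begin{itemize}
\item[(a)] $|\delta'|\leq1/200$, and $\delta$ and all its derivatives
tend to $0$ at $0$.
\item[(b)] $\delta(\rho)\|\Hess\rho\|\leq|\nabla\rho|^2/200$.
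\item[(c)] For each $j\geq1$, the function $\delta(\rho)\|D^j\rho\|$ is
bounded.
\end{itemize}
Let $\Lambda$ be a primitive of $1/\delta$. Put $V=e^{\Lambda(\rho)}$
outside $K$, and $V=0$ on $K$.

\emph{Smoothness.} For every integer $m$, the derivative of
$\Lambda-m\log\delta$ is $(1-m\delta')/\delta$, which is positive near
$0$ by (a). Hence $e^\Lambda=O(\delta^m)$ near $0$. Outside $K$, each
partial derivative of $V$ is the product of $V$ and a polynomial in
$1/\delta(\rho)$, the derivatives of $\delta$ at $\rho$, and the
derivatives of $\rho$. By (a) and (c), this polynomial is bounded near
$K$ by a power of $1/\delta(\rho)$. So $V$ and all its derivatives tend
to $0$ at $K$, and $V$ is smooth on $\RR^2$.

\emph{Steepness.} We have $\nabla\log V=\nabla\rho/\delta$. By (a)
and (b),
\[
\Hess\log V=\frac{\Hess\rho}{\delta}
-\frac{\delta'}{\delta^2}\,d\rho\otimes d\rho
\geq-\frac1{100}\,\frac{|\nabla\rho|^2}{\delta^2}\,\Id .
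\]

\emph{The radial part.} For $r\geq1$, property (b) says that
$\delta(r)\leq r/200$. Since $V'=V/\delta$ and
$V''=(1-\delta')V'/\delta$, the inequalities \eqref{e-radial} follow.
\end{proof}

\section{Warped products without conjugate points}\label{s-crit}

We now show that the positive curvature produced by a steep potential
creates no conjugate points (Proposition~\ref{p-crit}).

\subsection{A Riccati inequality}
Let $V$ be steep, and let $x(s)$ be a solution of $\ddot x=\nabla V(x)$.
We keep the notation $v$, $F$, $H$, and put
\[
D=\max\bigl(|v|^2,\ \tfrac12|v|^2+4V\bigr).
\]
If $D$ vanishes at some time, then $v=0$ and $V=0$ at that time, hence
also $F=0$, and $x$ is constant. We exclude this case here, so $D$ is
positive and locally Lipschitz. Define a symmetric operator $S$ and a
quadratic form $N$, both depending on $s$, by
\[
\ps{SJ}{J}=\frac{2\ps FJ\ps vJ-\ps Fv|J|^2}{D},
\qquad
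N(J)=|J|^2-\frac{\ps vJ^2}{D}.
\]
Note that $0\leq N(J)\leq|J|^2$.

\begin{lemm}\label{l-ric}
Let $J(s)$ be a smooth function with values in $\RR^2$.
\begin{enumerate}
\item For almost every $s$,
\[
|\dot J|^2+H(J,J)-\frac{d}{ds}\ps{SJ}{J}\geq\frac{|F|^2}{12\,V}\,N(J),
\]
where the right-hand side is read as $0$ when $V=0$.
\item For every $s$, we have $\ps Fv\ps{SJ}{J}-\ps FJ^2\geq-|F|^2N(J)$.
\end{enumerate}
\end{lemm}

\begin{rema*}
When $D=|v|^2$, the operator $S$ comes from the connection of the
Maupertuis--Jacobi metric at the energy of $x$. That metric degenerates
where $v=0$. The second term in the definition of $D$ removes the
singularity.
\end{rema*}

\begin{proof}
At a given time, take an orthonormal basis $(e_1,e_2)$ with $v=|v|e_1$.
Write $J=J_1e_1+J_2e_2$ and $\lambda=|v|^2/D\in[0,1]$. Then
\[
N(J)=(1-\lambda)J_1^2+J_2^2=(1-\lambda)|J|^2+\lambda J_2^2 .
\]
The matrix of $S$ is
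$\frac{|v|}{D}\left(\begin{smallmatrix}F_1&F_2\\F_2&-F_1\end{smallmatrix}\right)$,
so
\begin{equation}\label{e-S}
|SJ|^2=\frac{\lambda|F|^2|J|^2}{D},\qquad
\ps Fv\ps{SJ}{J}=\lambda\bigl(\ps FJ^2-|F|^2J_2^2\bigr).
\end{equation}
Point (2) follows from the second identity and
$\ps FJ^2\leq|F|^2|J|^2$.

The left-hand side of (1) equals $|\dot J-SJ|^2+Q$, where
\[
Q=H(J,J)-\ps{\dot SJ}{J}-|SJ|^2 .
\]
We have $\dot v=F$ and $\dot F=Hv$. Almost everywhere,
$\dot D=m\ps Fv$, with $m=2$ if $|v|^2\geq8V$ and $m=5$ otherwise.
Therefore
\[
D\ps{\dot SJ}{J}=2H(v,J)\ps vJ-H(v,v)|J|^2+2\ps FJ^2-|F|^2|J|^2
-m\ps Fv\ps{SJ}{J}.
\]
In our basis,
\[
2H(v,J)\ps vJ-H(v,v)|J|^2=|v|^2\bigl(H(J,J)-\Delta V\,J_2^2\bigr).
\]
Together with \eqref{e-S}, this gives
\begin{equation}\label{e-Q}
\begin{split}
Q={}&(1-\lambda)\Bigl[H(J,J)+\frac{|F|^2|J|^2-2\ps FJ^2}{D}\Bigr]\\
&+\lambda\Bigl[\Bigl(\Delta V-\frac{m|F|^2}{D}\Bigr)J_2^2
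+\frac{(m-2)\ps FJ^2}{D}\Bigr].
\end{split}
\end{equation}
Where $V=0$ we have $F=0$ and $H\geq0$, so $Q\geq0$. Suppose from now on
that $V>0$.

\emph{The case $|v|^2\geq8V$.} Here $\lambda=1$, $m=2$ and $D\geq8V$. By
\eqref{e-steep},
\[
Q\geq\Bigl(1-\frac1{50}-\frac14\Bigr)\frac{|F|^2}{V}J_2^2
\geq\frac{|F|^2}{12\,V}N(J).
\]

\emph{The case $|v|^2<8V$.} Here $m=5$ and $D=\frac12\lambda D+4V$. So
the ratio $w=V/D$ equals $(2-\lambda)/8$, and lies in
$[\frac18,\frac14]$. Insert \eqref{e-steep} in \eqref{e-Q}. The terms in
$\ps FJ^2$ have nonnegative coefficients, since $1-2w>0$. Discarding
them, we obtain
\[
VQ\geq|F|^2\Bigl[(1-\lambda)\Bigl(w-\frac1{100}\Bigr)(J_1^2+J_2^2)
+\lambda\Bigl(1-\frac1{50}-5w\Bigr)J_2^2\Bigr].
\]
Inside the bracket, the coefficient of $J_1^2$ is at least
$(1-\lambda)/12$. The coefficient of $J_2^2$ is
\[
\frac{6\lambda^2-5\lambda+2}{8}-\frac{1+\lambda}{100}
\geq\frac{23}{192}-\frac1{50}>\frac1{12}.
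\]
Hence $VQ\geq|F|^2N(J)/12$.
\end{proof}

\subsection{Steep cores in nonpositive curvature}

\begin{prop}\label{p-crit}
Let $M$ be a complete Riemannian $3$-manifold. Suppose that, for some
$R,L>0$, it contains an open set $T$ isometric to
$\{r<3R\}\times\RR/L\ZZ$ with a metric $g_V$, and that the following
conditions hold.
\begin{enumerate}
\item The function $V$ is steep.
\item For $R\leq r<3R$, it depends only on $r$ and satisfies
\eqref{e-radial}.
\item The sectional curvature of $M$ is nonpositive outside
$\{r<R\}\times\RR/L\ZZ$.
\end{enumerate}
Then $M$ has no conjugate points.
\end{prop}

\begin{proof}
Let $\sigma:[s_0,s_1]\to M$ be a geodesic, and let $Y$ be a smooth
normal field along it that vanishes at the ends. Outside $T$ we have
$i(Y)\geq0$. By \S\ref{ss-index}, it suffices to prove that
$\int_Ii(Y)\,ds\geq0$ for each component $I$ of $\sigma^{-1}(T)$. An
affine change of parameter does not affect the sign of this integral. So
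we may assume that the momentum $c$ on $I$ is $0$ or $1$. Write
$Y=(J,\tau)$, and let $B$ be as in Lemma~\ref{l-second}.

Define a Lipschitz function $\chi:T\to[0,1]$ by
\[
\chi=1\ \text{ for }r\leq R,\qquad
\chi=1-\log(r/R)\ \text{ for }R\leq r\leq eR,\qquad
\chi=0\ \text{ for }r\geq eR .
\]
Its support is compact, since $e<3$. We shall find a locally Lipschitz
function $\Omega$ on $I$, vanishing wherever $Y$ does, such that almost
everywhere
\begin{equation}\label{e-goal}
i(Y)-\frac{d}{ds}(\chi\Omega)
=\chi\bigl(i(Y)-\dot\Omega\bigr)+(1-\chi)\,i(Y)-\dot\chi\,\Omega\geq0 .
\end{equation}
This is enough. Indeed, at each end of $I$ either $Y=0$, or $\chi$
vanishes nearby, so integrating \eqref{e-goal} gives
$\int_Ii(Y)\,ds\geq0$.

By condition (3), the term $(1-\chi)i(Y)$ is nonnegative. Moreover, at
almost every time, either $\dot\chi=0$, or $R\leq r\leq eR$ and
\begin{equation}\label{e-chi}
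-\dot\chi=\frac{\dot r}{r}=\frac{\ps Fv}{r|F|}.
\end{equation}

\emph{The degenerate cases.} Suppose that $c=0$, or that $x$ is constant
with $V(x)=0$. Take $\Omega=-B$. In both cases $c^2H\geq0$, so
$i(Y)-\dot\Omega\geq0$ by Lemma~\ref{l-second}(1). In the first case
$\ps Fv\Omega=f^4\ps Fv^2\tau^2\geq0$, and in the second $\dot\chi=0$.
Thus \eqref{e-goal} holds.

\emph{The general case.} Now $c=1$ and Lemma~\ref{l-ric} applies. Take
$\Omega=\ps{SJ}{J}-B$. Lemmas \ref{l-second}(1) and \ref{l-ric}(1) give
\begin{equation}\label{e-slack}
i(Y)-\dot\Omega\geq\frac{|F|^2}{12\,V}N(J)\geq0 .
\end{equation}
This proves \eqref{e-goal} where $\dot\chi=0$.

Consider a time at which $R\leq r\leq eR$ and \eqref{e-chi} holds, and
put $k=|F|/r=V'/r$. By \eqref{e-radial} we have $|F|^2/(12V)\geq k$ and
$H\geq k\,\Id$. Hence, by \eqref{e-slack} and Lemma~\ref{l-second}(2),
\[
\chi\bigl(i(Y)-\dot\Omega\bigr)+(1-\chi)\,i(Y)
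\geq\chi kN(J)+(1-\chi)k|J|^2\geq kN(J).
\]
Completing the square in $\tau$ and using Lemma~\ref{l-ric}(2), we also
have
\[
\ps Fv\,\Omega=\ps Fv\ps{SJ}{J}-\ps FJ^2
+\bigl(f^2\ps Fv\tau-\ps FJ\bigr)^2\geq-|F|^2N(J).
\]
By \eqref{e-chi} this gives $-\dot\chi\,\Omega\geq-kN(J)$, and
\eqref{e-goal} follows.
\end{proof}

\section{Spaces of axes}\label{s-axes}

We come to the two halves of the theorem stated in the introduction
(Proposition~\ref{p-nec} and Theorem~\ref{t-main}).

\subsection{Topological restrictions}

\begin{prop}\label{p-nec}
Let $M$ be a closed $3$-manifold without conjugate points, and let
$\gamma\neq1$ be an element of $\pi_1(M)$ with
$Z(\gamma)=\langle\gamma\rangle$. Then $\Ax(\gamma)$ is homeomorphic to
a nonseparating plane continuum.
\end{prop}

\begin{rema*}
The hypothesis on $\gamma$ depends only on the group. It holds for the
class of a simple closed geodesic in a closed hyperbolic manifold. So
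the proposition contains point (1) of the theorem of the introduction.
\end{rema*}

\begin{proof}
Let $b$ be the Busemann function of an axis. Put $\Sigma=b^{-1}(0)$ and
$K=\Sigma\cap\Min(\gamma)$. By (A3), $\Sigma$ is a $C^1$ surface. Choose
a smooth vector field $W$ on $X$ with $|W-\nabla b|\leq\frac12$. It is
complete and $db(W)\geq\frac12$, so each of its orbits meets $\Sigma$
exactly once. Its flow gives a homeomorphism $\Sigma\times\RR\to X$.
Thus $\Sigma$ is contractible, and hence homeomorphic to $\RR^2$.

By (A3) again, the map $(p,s)\mapsto\sigma_p(s)$ is a homeomorphism from
$K\times\RR$ to $\Min(\gamma)$, with inverse
$q\mapsto(\sigma_q(b(q)),-b(q))$. It identifies $\Ax(\gamma)$ with $K$,
and $\Min(\gamma)/\langle\gamma\rangle$ with $K\times S^1$. By (A2), $K$
is compact and connected.

By (A1) and (A2), the sets $\{d_\gamma\leq\ell(\gamma)+\eps\}$, for
$\eps>0$, are compact deformation retracts of $X/\langle\gamma\rangle$,
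which has the homotopy type of a circle. Their intersection is
$K\times S^1$. Continuity of \v Cech cohomology gives
$\check H^2(K\times S^1;\ZZ)=0$, and so $\check H^1(K;\ZZ)=0$ by the
K\"unneth formula. By Alexander duality, $\Sigma\setminus K$ is
connected.
\end{proof}

\subsection{Untwisting a closed geodesic}
The holonomy of a closed hyperbolic geodesic is usually a nontrivial
rotation. The next lemma removes it.

\begin{lemm}\label{l-untwist}
Let $M$ be an orientable hyperbolic $3$-manifold, and let $U$ be a
neighborhood of a simple closed geodesic of length $\ell$. Then $M$ has
a metric $g_0$ of nonpositive curvature, equal to the hyperbolic metric
outside $U$, with the following property. In a tube
$\{r<r_1\}\times\RR/\ell\ZZ\subset U$ whose core is the given curve,
\[
g_0=|dx|^2+f_0^2\,dt^2,\qquad f_0=1+\kappa r^2,\qquad\kappa>0 .
\]
\end{lemm}

\begin{proof}
Choose an embedded closed tube of radius $r_0$ inside $U$. It has
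coordinates $r$, $\theta\in\RR/2\pi\ZZ$, $t\in\RR/\ell\ZZ$ in which the
metric is
\[
dr^2+h^2(d\theta+\omega\,dt)^2+f^2dt^2 .
\]
Here $h=\sinh r$, $f=\cosh r$, and $\omega$ is a constant $\omega_0$
accounting for the holonomy. We shall replace $h$, $f$ and $\omega$ by
other functions of $r$.

Fix $\mu>0$ smaller than both $(\sinh r_0)/r_0-1$ and
$(\cosh r_0-1)/r_0$. Fix a smooth convex function $h_1$ on $[0,\infty)$
such that $h_1(y)=y$ for $y\leq\frac12$, $h_1''>0$ on $[1,2]$, and
$h_1'(3)=1+\mu$. Fix a smooth function $\psi$ equal to $0$ on $[0,1]$
and to $1$ on $[2,\infty)$. For small $\eps>0$ put
$\omega(r)=\omega_0\psi(r/\eps)$, and for $r\leq3\eps$ put
\[
h(r)=\eps\,h_1(r/\eps),\qquad f(r)=1+\frac{\mu r^2}{6\eps}.
\]
At $r=3\eps$ we have $h'=1+\mu$ and $f'=\mu$, while $h\to0$ and $f\to1$
as $\eps\to0$. By the choice of $\mu$, condition \eqref{e-chord} holds
for small $\eps$. So $h$ and $f$ extend to convex increasing functions,
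equal to $\sinh$ and $\cosh$ near $r_0$.

The resulting metric is smooth, and it has the required form for
$r<r_1=\eps/2$. Outside $\eps\leq r\leq2\eps$ the function $\omega$ is
locally constant, and the curvature is nonpositive by \S\ref{ss-rot}.

On the remaining region put $r=\eps y$ and $t=\eps u$, and divide the
metric by $\eps^2$. We obtain the member $\nu=\eps\omega_0$ of the
family
\[
dy^2+h_1(y)^2\bigl(d\theta+\nu\psi(y)\,du\bigr)^2+f_1^2\,du^2,
\qquad f_1=1+\eps\mu y^2/6,\qquad 1\leq y\leq2 .
\]
Use the orthonormal frame $e_1=\partial_y$, $e_2=\partial_\theta/h_1$,
$e_3=(\partial_u-\nu\psi\,\partial_\theta)/f_1$. Let $(C_{jk})$ be the
matrix of the curvature operator in the basis $e_1\wedge e_2$,
$e_1\wedge e_3$, $e_2\wedge e_3$. It is a smooth function of
$(y,\eps,\nu)$, including at $\eps=0$. For $\nu=0$ it is the diagonal
matrix given by \eqref{e-diag}.

The reflection $u\mapsto-u$ changes $\nu$ to $-\nu$ and $e_3$ to $-e_3$.
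So $C_{12}$ and $C_{13}$ are odd in $\nu$, while $C_{23}$ and the
diagonal entries are even. For $\nu=\eps\omega_0$, we get
$C_{12},C_{13}=O(\eps)$ and $C_{23}=O(\eps^2)$, and, up to $O(\eps^2)$,
\[
C_{11}=-\frac{h_1''}{h_1},\qquad
C_{22}=-\frac{\eps\mu}{3},\qquad
C_{33}=-\frac{\eps\mu\,y\,h_1'}{3h_1}.
\]
Multiply the last two rows and the last two columns by $\eps^{-1/2}$. As
$\eps\to0$, the matrix obtained converges, uniformly on $[1,2]$, to a
negative definite diagonal matrix. Hence the curvature is negative on
this region for small $\eps$.
\end{proof}

\subsection{Realization of plane continua}

\begin{theo}\label{t-main}
Let $M$ be a closed orientable hyperbolic $3$-manifold. Let $\gamma$ be
represented by a simple closed geodesic, and let $U$ be a neighborhood
of that geodesic. For every nonseparating plane continuum $K$, there is
a $C^\infty$ metric $g$ on $M$ with the following properties.
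\begin{enumerate}
\item It has no conjugate points, and it equals the hyperbolic metric
outside $U$.
\item On a $\gamma$-invariant tube $\{r<r_1\}\times\RR$ in $X$, it is a
warped product $|dx|^2+f(x)^2dt^2$. The axes of $\gamma$ are exactly the
lines $\{x\}\times\RR$ with $x\in K'$, where $K'$ is the image of $K$
under a similarity.
\end{enumerate}
In particular $\Min(\gamma)=K'\times\RR$, and $\Ax(\gamma)$ is
homeomorphic to $K$.
\end{theo}

\begin{proof}
\emph{The metric.} Take $g_0$, $r_1$ and $f_0$ from
Lemma~\ref{l-untwist}. Choose $R>0$ with $4R<r_1$, and put $a=f_0(3R)$.
Apply Proposition~\ref{p-steep}, followed by the homothety of ratio $R$.
This gives a steep function $V$ whose zero set $K'\subset\{r<R\}$ is
similar to $K$. For $r\geq R$ it is radial and satisfies
\eqref{e-radial}. For small $\eta>0$, put
\[
f=a\,(1-2\eta V)^{-1/2}\ \text{ for }r\leq3R,\qquad
f=f_0\ \text{ for }4R\leq r<r_1 .
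\]
On $[R,3R]$ this is a convex increasing function of $r$. As $\eta\to0$,
we have $f(3R)\to f_0(3R)$ and $f'(3R)\to0$. Since
\[
0<\frac{f_0(4R)-f_0(3R)}{R}<f_0'(4R),
\]
condition \eqref{e-chord} holds for small $\eta$. We define $f$ on
$[3R,4R]$ by convex interpolation. Let $g$ be $|dx|^2+f^2dt^2$ on the
tube $\{r<r_1\}\times\RR/\ell\ZZ$, and $g_0$ elsewhere.

\emph{No conjugate points.} By \S\ref{ss-rot} and
Lemma~\ref{l-untwist}, the curvature of $g$ is nonpositive outside
$\{r<R\}\times\RR/\ell\ZZ$. For $r<3R$, in the coordinates $(x,at)$, the
metric is $g_{\eta V}$. So Proposition~\ref{p-crit} applies.

\emph{The axes.} On the lifted tube, $\gamma$ acts by
$(x,t)\mapsto(x,t+\ell)$. We have $f\geq a$, with equality exactly on
$K'$. For $x\in K'$ we have $df(x)=0$, so the line $\{x\}\times\RR$ is a
geodesic, and hence an axis. By (A1), $\ell(\gamma)=a\ell$.

The set $K'\times\RR$ is therefore a nonempty closed subset of
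$\Min(\gamma)$. We check that it is also open in $\Min(\gamma)$. If
$p\in\Min(\gamma)$ is close enough to it, then by continuity the segment
from $p$ to $\gamma p$ lies in the tube. Along this segment,
\[
a\ell=\int\sqrt{|\dot x|^2+f^2\dot t^2}\;ds
\geq a\int|\dot t|\,ds\geq a\ell .
\]
Equality forces $x$ to be constant with $f(x)=a$, so
$p\in K'\times\RR$. Since $\Min(\gamma)$ is connected by (A2), it equals
$K'\times\RR$.
\end{proof}

We end with some particular choices of $K$. Each of the first two
answers the question of \cite[\S3]{IK}.

\begin{coro}\label{c-wild}
For every $n\geq3$, each of the following occurs for some closed
$n$-manifold with a $C^\infty$ metric without conjugate points and some
deck transformation $\gamma\neq1$.
\begin{enumerate}
\item $\Min(\gamma)$ has uncountably many path components and is not
locally connected.
\item $\Min(\gamma)$ is homeomorphic to $[0,1]\times\RR^{n-2}$, but each
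of its nonempty open subsets contains two points that are joined by no
rectifiable path in $\Min(\gamma)$.
\item $\Min(\gamma)$ has positive volume and empty interior.
\end{enumerate}
\end{coro}

\begin{proof}
Take the product of a manifold from Theorem~\ref{t-main} with a flat
torus of dimension $n-3$. It has no conjugate points, and
$\Min(\gamma)=K'\times\RR^{n-2}$.

For (1), let $K$ be a pseudo-arc \cite{Mo}. This is a nonseparating
plane continuum with more than one point, and it contains no arc. Its
path components are therefore points. It is not locally connected,
because a locally connected metric continuum is arcwise connected.

For (2), let $K$ be the von Koch arc. A rectifiable path in
$\Min(\gamma)$ projects to a rectifiable path in $K'$. The projection is
constant, since every subarc of $K'$ has infinite length.

For (3), let $K$ be an arc of positive area \cite{Os}.
\end{proof}

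\end{document}
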